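\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\ld}{\mathrm{ld}}
\newcommand{\ldim}{\operatorname{ldim}}
\newcommand{\uld}{\underline{\mathrm{ld}}}
\newcommand{\uuld}{\underline{\underline{\mathrm{ld}}}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uuE}{\underline{\underline{E}}}
\newcommand{\Comm}{\mathrm{Comm}}

\title[Virtually cyclic dimension of elementary amenable groups]{A short proof of the bound on the virtually cyclic dimension of elementary amenable groups}
\author{Claude}
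\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Degrijse and Petrosyan showed that an elementary amenable group of finite Hirsch length $h$ and cardinality $\aleph_n$ has an $(n+h+2)$-dimensional classifying space for the family of virtually cyclic subgroups. Using the modular homomorphism of a commensurator, we give a short, self-contained proof of this theorem. It treats all commensurators and all values of $h$ alike, and it needs neither Bredon cohomology nor the structure theorem for elementary amenable groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Given a family $\mF$ of subgroups of a discrete group $G$, a model for $E_{\mF}G$ is a $G$-CW-complex with stabilizers in $\mF$ in which every member of $\mF$ has a contractible fixed point set. For the families of finite and of virtually cyclic subgroups one writes $\uE G$ and $\uuE G$. The second space occurs in the Farrell-Jones Conjecture (see \cite{FJ}), and this has led to a search for models of small dimension.

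Such models are known, among other cases, for word-hyperbolic groups (Juan-Pineda, Leary, \cite{JPL}), virtually polycyclic groups (L\"uck, Weiermann, \cite{LW}) and $\mathrm{CAT}(0)$-groups (L\"uck, \cite{LuckCAT}). For elementary amenable groups of finite Hirsch length, finite dimensional models were obtained by Fluch and Nucinkis in \cite{FluchNuc} when the finite subgroups have bounded order, and by Degrijse and Petrosyan in \cite{DP1} for all such groups of cardinality $\aleph_n$. Degrijse and Petrosyan then found the optimal bound.

\begin{thma}[{Degrijse-Petrosyan, \cite[Theorem A]{DP2}}]
If $G$ is elementary amenable, of finite Hirsch length $h$ and of cardinality at most $\aleph_n$, then $\uuE G$ has a model of dimension $n+h+2$.
\end{thma}

A construction of L\"uck and Weiermann reduces the problem to proper actions and to commensurators of infinite cyclic subgroups. In \cite{DP2}, the commensurators are handled in three cases by means of the structure theorem of Hillman-Linnell and Wehrfritz (see \cite{HL}, \cite{Wehr}), an analysis of semi-direct products $N\rtimes\Z$, and earlier results on virtually polycyclic groups from \cite{LW} and on locally finite-by-virtually cyclic groups from \cite{DP1}. Proper actions are handled by the computation of Bredon homological dimension due to Flores and Nucinkis \cite{FloresNuc}, together with the realization theorem of L\"uck and Meintrup \cite{LM}. The proof given here uses none of these results.

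The main point is in Section 3. If $t$ has infinite order, the rule
\[ gt^ag^{-1}=t^b \quad\Longrightarrow\quad \Delta(g)=|b/a| \]
defines a homomorphism from the commensurator of $\langle t\rangle$ to $\Q_{>0}$. Its image is free abelian, of rank $r$ say, and its kernel is the directed union of the normalizers of the groups $\langle t^m\rangle$. The image acts on $\R^r$. Each normalizer, taken modulo $\langle t^m\rangle$, is elementary amenable of Hirsch length at most $h-r-1$. So the commensurators are controlled by proper actions of groups of smaller Hirsch length, and in Section 4 we deal with proper actions by an induction of a few lines.

Both steps pass through directed unions, each of which would cost a dimension. In Section 2 we therefore work with a \emph{local dimension}, which only asks that cocompact subcomplexes can be deformed into a given skeleton, and which does not grow under directed unions. We show that $\uuE G$ has local dimension at most $h+1$. The remaining $n+1$ dimensions are added once, at the end.

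Several ideas are borrowed. The homomorphism $\Delta$ is the modular homomorphism known from generalized Baumslag-Solitar groups (e.g.~see \cite{Levitt} and \cite{Button}). The closest earlier argument is L\"uck's in \cite[Section 4]{LuckCAT}, which treats commensurators as unions of normalizers under his Condition (C), that is, when $\Delta$ is always trivial. Local dimension is modelled on Bredon homological dimension (see \cite{Nuc}), and Proposition \ref{prop: proper} is a geometric form of the upper bound in \cite{FloresNuc}. A similar induction is applied to asymptotic dimension in \cite[2.12]{FSW}. Lemma \ref{lem: join} is the construction of \cite[2.3]{LW}. Lemma \ref{lem: global} combines Mather's telescope trick (see \cite[A.11]{Hatcher}) with an induction on cardinality of the kind used in \cite{DKLT} and \cite[5.31]{LW}. All of these statements are proved below.

\section{Preliminaries on local dimension}
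By a \emph{$G$-complex} we mean a $G$-CW-complex. It is \emph{cocompact} if it has finitely many orbits of cells, and its $d$-skeleton is written $X^{(d)}$. Products and joins carry the CW-topology. We use equivariant homotopy extension and cellular approximation freely (see \cite[Sections 1--2]{LuckBook}), as well as the universal property of $E_{\mF}G$: a $G$-complex with stabilizers in $\mF$ has a $G$-map to any model, unique up to $G$-homotopy.

Families are non-empty and closed under conjugation and taking subgroups. \emph{All families in this paper consist of finitely generated groups.} For a subgroup $L$ of $G$, we write $E_{\mF}L$ for the classifying space of $L$ for the members of $\mF$ contained in $L$. A model for $E_{\mF}G$ is also a model for $E_{\mF}L$. The least dimension of a model for $E_{\mF}L$ is denoted by $\gd_{\mF}(L)$.

\begin{definition}
The \emph{local dimension} $\ldim_G X$ of a $G$-complex $X$ is the least $d\in\{0,1,\dots,\infty\}$ such that every $G$-map from a cocompact $G$-complex to $X$ is $G$-homotopic to a map into $X^{(d)}$.
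\end{definition}

By cellular approximation, $\ldim_G X$ is an invariant of the $G$-homotopy type. We may thus define $\ld_{\mF}(G)=\ldim_G E_{\mF}G$. For the families of finite and of virtually cyclic subgroups we write $\uld(G)$ and $\uuld(G)$.

It suffices to test the definition on inclusions of cocompact subcomplexes. Hence $\ldim$ does not change when we divide the group by a normal subgroup that acts trivially, and
\begin{equation}\label{eq: easy}
\ldim_G\Big(\coprod_i G\times_{L_i}X_i\Big)\leq\sup_i\,\ldim_{L_i}X_i,
\qquad
\ldim_G(S^k\times X)\leq k+\ldim_G X,
\end{equation}
where $G$ acts trivially on $S^k$.

The next three lemmas describe the behaviour under mapping cylinders, extensions and directed unions.

\begin{lemma}\label{lem: cylinder}
Let $P$ be obtained from a $G$-complex $B$ by attaching $A\times[0,1]$ along a cellular $G$-map $A\times\{0,1\}\to B$. If $\ldim_G A\leq d-1$ and $\ldim_G B\leq d$, then $\ldim_G P\leq d$.
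\end{lemma}
\begin{proof}
A $G$-map $f$ from a cocompact complex to $P$ has image in $B\cup(A_0\times[0,1])$ for some cocompact subcomplex $A_0$ of $A$. Let $\theta_s:A_0\to A$ be a $G$-homotopy from the inclusion to a map into $A^{(d-1)}$. Let $\lambda:[0,1]\to[0,1]$ be continuous, equal to $0$ at the end points and equal to $1$ on the middle third. Deform $f$ first by $(a,u)\mapsto(\theta_{s\lambda(u)}(a),u)$, and then by shrinking the outer thirds of $[0,1]$ to the end points, keeping $B$ fixed throughout. The new map has image in a cocompact subcomplex $M$ of $B\cup P^{(d)}$.

The inclusion of $M\cap B$ is $G$-homotopic to a cellular map into $B^{(d)}$. Extend this to a $G$-homotopy of the inclusion $M\to P$, and make the final map cellular relative to $M\cap B$. The cells of $M$ outside $B$ have dimension at most $d$, so the result maps $M$ into $P^{(d)}$.
\end{proof}

\begin{lemma}\label{lem: extension}
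Let $\pi:G\to Q$ be an epimorphism onto a finitely generated virtually abelian group of rank $r$, such that $\pi(V)$ is finite for all $V\in\mF$. If $\ld_{\mF}(\pi^{-1}(S))\leq d$ for every finite subgroup $S$ of $Q$, then $\ld_{\mF}(G)\leq r+d$.
\end{lemma}
\begin{proof}
It is classical that $Q$ acts properly and cocompactly by isometries on $Z=\R^r$. The barycentric subdivision of the Voronoi tiling of an orbit makes $Z$ a simplicial $Q$-complex, and the fixed point set of a finite subgroup is a non-empty affine subspace. So if $E$ is a model for $E_{\mF}G$, then $Z\times E$ is one too.

We show by induction on $k$ that $\ldim_G(Z^{(k)}\times E)\leq k+d$. Let $\sigma$ run over representatives of the orbits of $k$-simplices. Each stabilizer $G_\sigma$ is the preimage of a finite subgroup of $Q$, so $\ldim_{G_\sigma}E\leq d$. For $k=0$ we apply (\ref{eq: easy}). For $k\geq1$, view $\sigma$ as the cone on $\partial\sigma$. Then $Z^{(k)}\times E$ is the double mapping cylinder of
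\[ \coprod_\sigma G\times_{G_\sigma}E\longleftarrow\coprod_\sigma G\times_{G_\sigma}(\partial\sigma\times E)\longrightarrow Z^{(k-1)}\times E. \]
By (\ref{eq: easy}) and induction, all three terms have local dimension at most $k-1+d$. Now apply Lemma \ref{lem: cylinder}.
\end{proof}

\begin{lemma}\label{lem: union}
If every finite subset of $G$ lies in a subgroup $L$ with $\ld_{\mF}(L)\leq d$, then $\ld_{\mF}(G)\leq d$.
\end{lemma}
\begin{proof}
A cocompact subcomplex of a model $E$ for $E_{\mF}G$ has the form $GD$, where $D$ is a finite subcomplex of the underlying CW-complex. If $gD$ meets $D$, then $g$ maps a vertex of $D$ to a vertex of $D$. These elements $g$ thus lie in finitely many cosets of vertex stabilizers. As the stabilizers are finitely generated, they all lie in one subgroup $L$ with $\ld_{\mF}(L)\leq d$. It follows that $GD=G\times_L LD$. An $L$-homotopy that deforms $LD$ into $E^{(d)}$ therefore extends to a $G$-homotopy that deforms $GD$ into $E^{(d)}$.
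\end{proof}

The last lemma of this section converts local dimension into geometric dimension.

\begin{lemma}\label{lem: global}
If $|G|\leq\aleph_n$ and $\ld_{\mF}(L)\leq d$ for all subgroups $L$ of $G$, then $\gd_{\mF}(G)\leq n+d+1$.
\end{lemma}
\begin{proof}
We use induction on $n$. If $n=0$, then $\mF$ is countable, and the join $E$ of countably infinitely many copies of $\coprod_{V\in\mF}G/V$ is a model for $E_{\mF}G$ with countably many cells. A $G$-homotopy of a cocompact complex has its image in a cocompact subcomplex. So we can exhaust $E$ by cocompact subcomplexes $E_1\subseteq E_2\subseteq\cdots$ such that each inclusion $E_i\to E_{i+1}$ is $G$-homotopic to a cellular map $f_i$ with image in $E_{i+1}^{(d)}$. Let $T$ be the mapping telescope of the maps $f_i:E_i^{(d)}\to E_{i+1}^{(d)}$. It has dimension at most $d+1$ and stabilizers in $\mF$. For $V\in\mF$ and $k\geq0$, the sets of free homotopy classes satisfy
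\[ [S^k,T^V]=\varinjlim\,[S^k,(E_i^{(d)})^V]=\varinjlim\,[S^k,E_i^V]=[S^k,E^V], \]
where the middle equality holds because $f_i$ maps all of $E_i$ into $E_{i+1}^{(d)}$. The last set is a point, so $T^V$ is contractible and $T$ is a model for $E_{\mF}G$.

Now let $n\geq1$. List the elements of $G$ as $(g_\beta)_{\beta<\omega_n}$ and put $G_\alpha=\langle g_\beta \mid \beta<\alpha\rangle$. For $\alpha<\omega_n$ we have $|G_\alpha|\leq\aleph_{n-1}$, so there is a model $Y_\alpha$ for $E_{\mF}G_\alpha$ of dimension at most $n+d$. We construct an increasing chain of models $X_\alpha$ for $E_{\mF}G_\alpha$, for $\alpha\leq\omega_n$, of dimension at most $n+d+1$, such that the actions extend one another and the stabilizer of a point never changes. Put $X_0=Y_0$, and let $X_{\alpha+1}$ be the double mapping cylinder of the cellular maps
\[ G_{\alpha+1}\times_{G_\alpha}X_\alpha\longleftarrow G_{\alpha+1}\times_{G_\alpha}Y_\alpha\longrightarrow Y_{\alpha+1} \]
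given by the universal property. The left map is an equivariant homotopy equivalence, so $X_{\alpha+1}$ is equivalent to $Y_{\alpha+1}$. At a limit ordinal $\beta$, take the union. A member $V$ of $\mF$ contained in $G_\beta$ is finitely generated and so lies in an earlier $G_\alpha$. Hence $X_\beta^V$ is an increasing union of contractible subcomplexes, and is contractible. The complex $X_{\omega_n}$ is the required model.
\end{proof}

\section{Commensurators of infinite cyclic groups}
In this section, $G$ is an arbitrary group. Two infinite virtually cyclic subgroups of $G$ are \emph{commensurable} if their intersection is infinite, or equivalently, of finite index in both. We write $[V]$ for the commensurability class of $V$. Every class contains an infinite cyclic group $C$, and its stabilizer under conjugation is the \emph{commensurator} $\Comm_G[C]$. Consider the family
\[ \mF[C]=\{V\leq\Comm_G[C]\mid [V:V\cap C]<\infty\}. \]
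It consists of the finite subgroups of $\Comm_G[C]$ and all the groups in the class $[C]$.

\begin{lemma}\label{lem: join}
Suppose that $\uld(L)\leq d$ for all subgroups $L$ of $G$, and that $\ld_{\mF[C]}(\Comm_G[C])\leq d+1$ for all infinite cyclic subgroups $C$. Then $\uuld(G)\leq d+1$.
\end{lemma}
\begin{proof}
Choose one $C$ for each $G$-orbit of commensurability classes, and a model $Y_C$ for $E_{\mF[C]}\Comm_G[C]$. Put $Y=\coprod_C G\times_{\Comm_G[C]}Y_C$. This is a disjoint union of pieces $gY_C$, one for each class $[gCg^{-1}]$. An infinite virtually cyclic group $V$ has fixed points only in the piece belonging to $[V]$, and there its fixed point set is contractible.

Let $E$ be a model for $\uE G$. The join $E*Y$ has virtually cyclic stabilizers. Its fixed point set $E^V*Y^V$ is contractible if $V$ is finite, because $E^V$ is contractible, and also if $V$ is infinite virtually cyclic, because it then equals $Y^V$. So $E*Y$ is a model for $\uuE G$.

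The join is the double mapping cylinder of $E\leftarrow E\times Y\rightarrow Y$. Here $E\times Y=\coprod_C G\times_{\Comm_G[C]}(E\times Y_C)$, and $E\times Y_C$ is a model for $\uE\,\Comm_G[C]$. The claim follows from (\ref{eq: easy}) and Lemma \ref{lem: cylinder}.
\end{proof}

We come to the central step of the proof.

\begin{proposition}\label{prop: modular}
Let $C=\langle t\rangle$ be an infinite cyclic subgroup of $G$, and for $m\geq1$ let $N_m$ be the normalizer of $\langle t^m\rangle$ in $G$. Then $K=\bigcup_m N_m$ is a normal subgroup of $\Comm_G[C]$ with free abelian quotient. If this quotient has finite rank $r$, then
\[ \ld_{\mF[C]}(\Comm_G[C])\leq r+\sup_m\,\uld\big(N_m/\langle t^m\rangle\big). \]
\end{proposition}
\begin{proof}
For $g\in\Comm_G[C]$, choose non-zero integers $a,b$ with $gt^ag^{-1}=t^b$ and put $\Delta(g)=|b/a|$. This does not depend on the choice, since $t$ has infinite order. If also $g't^{a'}g'^{-1}=t^{b'}$, then $gg'$ conjugates $t^{aa'}$ to $t^{bb'}$. So $\Delta$ is a homomorphism to $\Q_{>0}$. An element lies in its kernel exactly when it conjugates some $t^m$ to $t^{\pm m}$, so the kernel is $K$. The group $\Q_{>0}$ is free abelian on the primes, and hence the image of $\Delta$ is free abelian.

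As $C\leq K$, every member of $\mF[C]$ has finite image under $\Delta$. The image of $\Delta$ is torsion-free, so Lemma \ref{lem: extension} gives
\[ \ld_{\mF[C]}(\Comm_G[C])\leq r+\ld_{\mF[C]}(K). \]
We have $N_m\leq N_{m'}$ when $m$ divides $m'$, so Lemma \ref{lem: union} gives
\[ \ld_{\mF[C]}(K)\leq\sup_m\,\ld_{\mF[C]}(N_m). \]
Finally, a subgroup of $N_m$ belongs to $\mF[C]$ if and only if its image in $N_m/\langle t^m\rangle$ is finite. A model for $\uE(N_m/\langle t^m\rangle)$ is therefore a model for $E_{\mF[C]}N_m$, and $\ld_{\mF[C]}(N_m)=\uld(N_m/\langle t^m\rangle)$.
\end{proof}

\section{Elementary amenable groups}
The elementary amenable groups are those generated from finite and abelian groups by subgroups, quotients, extensions and directed unions. We need only the basic properties of their Hirsch length $h(-)$ (see \cite[Section 1]{Hillman}):
\begin{itemize}
\item[-] the Hirsch length of a finitely generated virtually abelian group is its rank;
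\item[-] $h(L)\leq h(G)$ for every subgroup $L$ of $G$;
\item[-] $h(G)=h(N)+h(G/N)$ for every normal subgroup $N$ of $G$.
\end{itemize}
The following fact is well known.

\begin{lemma}\label{lem: quotient}
An infinite, finitely generated, elementary amenable group $G$ has an infinite virtually abelian quotient.
\end{lemma}
\begin{proof}
Call a group \emph{good} if each infinite, finitely generated quotient of a subgroup has a finite index subgroup that maps onto $\Z$. Finite and abelian groups are good, and so are subgroups and quotients of good groups. So are directed unions of good groups, since a finitely generated quotient of a subgroup is a quotient of a finitely generated subgroup.

Let $S$ be an infinite, finitely generated quotient of a subgroup of an extension of good groups. Then $S$ has a normal subgroup $S'$ such that $S'$ and $S/S'$ are good. Either $S/S'$ is infinite, or $S'$ has finite index and is therefore infinite and finitely generated. In both cases a finite index subgroup of $S$ maps onto $\Z$.

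Thus all elementary amenable groups are good. So $G$ has a finite index subgroup $G_0$, which we may take to be normal, that maps onto $\Z$. The required quotient is $G/[G_0,G_0]$.
\end{proof}

\begin{proposition}\label{prop: proper}
If $G$ is elementary amenable and $h(G)\leq h<\infty$, then $\uld(G)\leq h$.
\end{proposition}
\begin{proof}
We use induction on $h$. By Lemma \ref{lem: union}, we may assume that $G$ is finitely generated. If $G$ is finite, a point is a model for $\uE G$. Otherwise, by Lemma \ref{lem: quotient}, $G$ maps onto a virtually abelian group of some rank $r$ with $1\leq r\leq h$. The preimage of a finite subgroup has Hirsch length at most $h-r$, so by induction it satisfies $\uld\leq h-r$. Lemma \ref{lem: extension} gives $\uld(G)\leq r+(h-r)=h$.
\end{proof}

Theorem A now follows.

\begin{proof}[Proof of Theorem A]
Let $C=\langle t\rangle$ be an infinite cyclic subgroup of $G$, and let $K$ and $N_m$ be as in Proposition \ref{prop: modular}. The free abelian group $\Comm_G[C]/K$ has finite rank $r\leq h-h(K)$. Hence
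\[ h\big(N_m/\langle t^m\rangle\big)\leq h(K)-1\leq h-r-1 \]
for all $m$. Propositions \ref{prop: modular} and \ref{prop: proper} give
\[ \ld_{\mF[C]}(\Comm_G[C])\leq r+(h-r-1)=h-1. \]
By Proposition \ref{prop: proper}, we also have $\uld(L)\leq h$ for all subgroups $L$ of $G$. Lemma \ref{lem: join} therefore shows that $\uuld(G)\leq h+1$. The same bound holds for every subgroup of $G$, so Lemma \ref{lem: global} yields a model for $\uuE G$ of dimension at most $n+h+2$. Its product with a suitable disc has exactly this dimension.
\end{proof}

\begin{remark}
The argument of Proposition \ref{prop: modular} does not depend on the use of local dimension. A reader who prefers to quote \cite{FloresNuc} and \cite{LM}, as is done in \cite{DP2}, can treat a countable group with $h\geq1$ as follows. By \cite{FloresNuc}, the Bredon cohomological dimension of $N_m/\langle t^m\rangle$ for proper actions is at most $h-r$. The countable union $K$ adds at most $1$ and the quotient $\Z^r$ adds at most $r$, so $\mathrm{cd}_{\mF[C]}(\Comm_G[C])\leq h+1$. Then \cite{FloresNuc}, the push-out of \cite{LW} and the theorem of \cite{LM} give the bound $h+2$. This route is not used above.
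\end{remark}

\end{document}
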